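\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2. ---}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\eu}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\diff}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Null-controllable states of the Baouendi--Grushin equation}
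\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which initial states of the Baouendi--Grushin equation can be steered to zero when the control acts outside a horizontal strip. It was known that some states cannot. For the half-heat equation, which is the usual model of this obstruction, Hartmann and Koenig showed that the null-controllable states are dense. We prove that the Baouendi--Grushin equation behaves in the opposite way: a state that does not already vanish on the strip cannot be steered to zero, in any time. We deduce an exact description of the null-controllable states, and their independence of time. The main result, valid in every dimension, is a backward uniqueness theorem in a bounded cylinder with no condition on the ends of the cylinder. Such a statement is false for the heat equation. Its proof is a maximum principle argument on the complex spectral curve of the equation.
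\end{abstract}

\section{Introduction}
\subsection{Setting}
Let $d,d'\geq1$, let $B$ be the unit ball of $\R^d$, and let $\Omega=B\times\T^{d'}$, where $\T=\R/2\pi\mathbb Z$. The Baouendi--Grushin operator is
\[
L=-\Delta_x-|x|^2\Delta_y,\qquad (x,y)\in\Omega,
\]
with Dirichlet conditions on $\partial B\times\T^{d'}$. It is self-adjoint and positive on $L^2(\Omega)$. For an open set $\omega\subset\Omega$, we study the control system
\begin{equation}\label{eq-control}
(\partial_t+L)f=\mathbf 1_\omega u,\qquad f(0)=f_0\in L^2(\Omega),\qquad u\in L^2((0,T)\times\omega).
\end{equation}
The classical case is $d=d'=1$, where $\Omega=(-1,1)\times\T$.

\begin{definition}
The space $\NC(\omega,T)$ of null-controllable states consists of the $f_0\in L^2(\Omega)$ for which some control $u$ gives $f(T)=0$.
\end{definition}

Koenig~\cite{Koenig17} proved in the classical case that $\NC(\omega,T)\neq L^2(\Omega)$ for every $T$ if $\omega$ avoids a horizontal strip $(-1,1)\times I$. The reason is that at high frequency $n$ in $y$, the lowest eigenvalue of $L$ is very close to $|n|$. So \eqref{eq-control} contains an approximate copy of the half-heat equation $(\partial_t+|D_y|)f=\mathbf 1_\omega u$, which is not null-controllable.

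This leaves open which states can be steered to zero. Hartmann and Koenig~\cite{HK25} took up that question for the half-heat equation. They found a space that is independent of $T$ and dense in every Sobolev space. Here we answer the question for the Baouendi--Grushin equation itself.

\subsection{Overview of the results}
Everything follows from a statement that is local in $y$. Let $O\subset\R^{d'}$ be open. By a \emph{free solution in the tube $B\times O$} we mean a function $v\in C([0,T];L^2(B\times O))$ such that
\begin{equation}\label{eq-weak}
\frac{\mathrm d}{\mathrm dt}\int_{B\times O}v\,\psi\chi=-\int_{B\times O}v\,L(\psi\chi)
\end{equation}
for all $\chi(y)\in C_c^\infty(O)$ and all $\psi(x)\in C^\infty(\overline B)$ vanishing on $\partial B$. This encodes the equation and the Dirichlet condition on $\partial B\times O$. Nothing is imposed on $B\times\partial O$.

\begin{theorem}\label{th-main}
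Let $O\subset\R^{d'}$ be open and connected, let $T>0$, and let $v$ be a free solution in $B\times O$. If $v(T)=0$, then $v=0$ on $[0,T]\times B\times O$.
\end{theorem}

The set $O$ may be arbitrarily small and $T$ arbitrarily large. The proof occupies Sections~\ref{sec-curve} and~\ref{sec-uniq}.

We return to the control system. A \emph{free tube} is a set $B\times O$ disjoint from $\omega$, with $O$ a non-empty open ball. Let $Z(\omega)$ be the union of the connected components of $\Omega\setminus\overline\omega$ that contain a free tube.

\begin{theorem}\label{th-necessary}
Let $\omega\subset\Omega$ be open and $T>0$. If a solution of \eqref{eq-control} satisfies $f(T)=0$, then $f=0$ on $[0,T]\times Z(\omega)$. In particular every $f_0\in\NC(\omega,T)$ vanishes on $Z(\omega)$.
\end{theorem}

For many control regions, $Z(\omega)$ is the whole uncontrolled region. Consider the hypothesis
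\begin{equation}\tag{H}\label{hyp}
Z(\omega)=\Omega\setminus\overline\omega,\quad\text{and $\partial\omega$ has measure zero.}
\end{equation}

\begin{corollary}\label{th-closure}
Assume \eqref{hyp}. Then $\NC(\omega,T)$ does not depend on $T$, and its closure in $L^2(\Omega)$ is $L^2(\omega)$. More precisely:
\begin{itemize}
\item every null-controllable state vanishes outside $\omega$;
\item every $f_0\in L^2(\Omega)$ with compact support in $\omega$ is null-controllable;
\item a null-controllable $f_0$ can be steered to zero in any time $T$ by a control of norm at most $C_{f_0}\max(1,T^{-1/2})$.
\end{itemize}
\end{corollary}

The first two items differ only by the behaviour of $f_0$ near $\partial\omega$. In the geometry of~\cite{Koenig17} we identify this behaviour exactly.

\begin{theorem}\label{th-exact}
Let $d'=1$ and $\omega=B\times J$, where $J$ is a non-empty open arc with $\overline J\neq\T$. Let $S=\Omega\setminus\overline\omega$. For $f_0\in L^2(\Omega)$ and $T>0$, the following assertions are equivalent:
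\begin{itemize}
\item $f_0\in\NC(\omega,T)$;
\item $f_0=0$ on $S$, and $|x|^2\partial_y^2\eu^{-tL}f_0\in L^2((0,1)\times S)$.
\end{itemize}
\end{theorem}

These three results are deduced from Theorem~\ref{th-main} in Section~\ref{sec-control}.

\subsection{Discussion and examples}
Hypothesis \eqref{hyp} holds when $\omega$ is a small ball, wherever it is placed. It also holds for a product $\omega_x\times\omega_y$ with negligible boundary, as soon as $\omega_y$ is not dense in $\T^{d'}$. In these cases no eigenfunction of $L$ and no non-zero real-analytic state is null-controllable. Adding to a null-controllable state any non-zero function supported outside $\overline\omega$ destroys its null-controllability. By contrast, if $\omega=\omega_x\times\T^{d'}$, each Fourier mode in $y$ solves a null-controllable heat equation, and $\NC(\omega,T)$ is dense.

The half-heat equation thus predicts correctly that the null-controllable space is independent of time, but not its size. For that equation the space is dense. For \eqref{eq-control}, under \eqref{hyp}, it only contains states located where the control acts.

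Theorem~\ref{th-main} needs both the degeneracy and the Dirichlet condition. It fails for the heat equation, and for $\partial_t-\partial_x^2-|x|^{2\gamma}\partial_y^2$ with $0<\gamma<1$, because these equations are null-controllable from small sets~\cite{BCG14}. It fails for $d=1$ if the Dirichlet condition is dropped at one endpoint: take a solution independent of $y$ that is steered to zero from that endpoint.

Let us describe the proof. The separated solutions $\eu^{-\lambda t+\iu ny}\varphi(x)$ are indexed by a complex curve $\Sigma$ in the variables $(\lambda,N)$, where $N=n^2$. Testing $v$ against them produces a subharmonic function $\Phi$ on $\Sigma$. Since $v$ vanishes after time $T$, we have $\Phi\leq T\Re\lambda$ up to lower-order terms. The goal is to lower the constant $T$.

Where $N/\lambda$ is large, $\Sigma$ consists of branches $\lambda\approx mn$ with $m$ an integer. These are half-heat equations of speed $m$, and the Phragm\'en--Lindel\"of principle lowers the constant there. On the rest of $\Sigma$ the equation resembles the heat equation, for which no improvement is possible. The main point is that the improvement nevertheless spreads to all real points of $\Sigma$. We prove this with two explicit barriers. They require no asymptotics of $\Sigma$ in that region, only the sign of $\Im N$ and a virial inequality on the real points.

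The proof uses the exact coefficient $|x|^2$ and the rotational symmetry of $B$, and we do not treat other coefficients. When $\Omega\setminus\overline\omega$ has components without a free tube, Theorem~\ref{th-necessary} is only a necessary condition.

\subsection{Bibliographical comments}
\paragraph{Control of the Baouendi--Grushin equation}
Beauchard, Cannarsa and Guglielmi~\cite{BCG14} discovered that a positive time is needed to control from a vertical strip. The minimal time was computed in~\cite{BMM15,BDE20}. Other control regions were studied by Duprez and Koenig~\cite{DK20} and by Dard\'e, Koenig and Royer~\cite{DKR23}. For recent work on surfaces and in higher dimension, see~\cite{Vanlaere25,BHT26,Vanlaere26}.

The negative results of~\cite{Koenig17,DK20,DKR23} disprove an observability inequality. They show that some state is not null-controllable, and such a state may be very regular~\cite{Koenig17}. They do not decide whether a given state is null-controllable. Subspaces of null-controllable states were found for vertical strips in~\cite{BMM15}. To our knowledge, the null-controllable space had not been determined for any $\omega$ that admits a free tube.

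The idea of continuing the eigenvalues to complex frequencies $n$ comes from~\cite{Koenig17,DKR23}, where it is applied to the lowest eigenvalue. We need all eigenvalues at once, with uniform estimates.

\paragraph{Backward uniqueness without boundary conditions}
Micu and Zuazua~\cite{MZ01} showed that the heat equation on a half-line has no non-zero null-controllable state of moderate growth. Escauriaza, Seregin and \v Sver\'ak~\cite{ESS03} proved backward uniqueness outside a ball, and Dard\'e and Ervedoza~\cite{DE19} treated equations with quadratic potentials on a half-line. These results rely on the unboundedness of the domain, whereas the domain in Theorem~\ref{th-main} may be bounded.

Proving backward uniqueness by a Laplace transform and the Phragm\'en--Lindel\"of principle is a known method, see~\cite{LRT01}. Viewing all eigenvalue branches as one Riemann surface goes back to Bender and Wu~\cite{BW69}. Our weighted energy estimates are those of Agmon~\cite{Agmon82}.

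\subsection{Notations}
\begin{center}
\begin{tabular}{ll}
$t_+$, $t_-$ & $\max(t,0)$ and $\max(-t,0)$\\
$\BB$, $s_D$ & unit ball of $\R^D$, and measure of its boundary\\
$\|\varphi\|$ & norm in $L^2(\BB)$\\
$\varphi_{\lambda,N}$, $\Sigma$ & solution of \eqref{eq-ode}, and spectral curve \eqref{eq-curve}\\
$\zeta$ & the ratio $N/\lambda$\\
$\Phi$ & the plurisubharmonic function \eqref{eq-Phi}\\
$c$, $C$ & positive constants, which never depend on the point $(\lambda,N)$
\end{tabular}
\end{center}
Powers of complex numbers are principal branches unless stated otherwise.

\section{The spectral curve}\label{sec-curve}
Fix an integer $D\geq1$. Later $D$ will be $d+2\ell$, where $\ell$ is the degree of a spherical harmonic. Radial functions on $\R^D$ are written as functions of $r=|x|$.

For $(\lambda,N)\in\C^2$, let $\varphi=\varphi_{\lambda,N}$ be the smooth radial solution of
\begin{equation}\label{eq-ode}
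-\Delta\varphi+N|x|^2\varphi=\lambda\varphi\quad\text{in }\R^D,\qquad\varphi(0)=1.
\end{equation}
It satisfies $\varphi(r)=1+\int_0^r\int_0^\rho(t/\rho)^{D-1}(Nt^2-\lambda)\varphi(t)\diff t\diff\rho$. By iteration, $\varphi$ is entire in $(\lambda,N)$ and
\begin{equation}\label{eq-volterra}
|\varphi(r)-1|\leq\cosh\Bigl(r\sqrt{|\lambda|+|N|r^2}\Bigr)-1.
\end{equation}
The \emph{spectral curve} is the analytic curve
\begin{equation}\label{eq-curve}
\Sigma=\{(\lambda,N)\in\C^2:\ \varphi_{\lambda,N}(1)=0\}.
\end{equation}
It is invariant under complex conjugation.

A function on an open subset of $\Sigma$ is called subharmonic if it is subharmonic, or identically $-\infty$, in a local parameter of each local branch. Restrictions of plurisubharmonic functions are examples. An analytic curve in $\C^2$ has no compact component, so the maximum principle holds in the following form. If $W\subset\Sigma$ is bounded and relatively open, and $h$ is subharmonic on $W$ and upper semicontinuous on $\overline W$, then $h\leq\max_{\partial W}h$.

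\subsection{Real structure}
\begin{lemma}\label{th-real}
Let $(\lambda,N)\in\Sigma$ and set $a=\|\varphi\|^2/\|x\varphi\|^2>1$.
\begin{enumerate}
\item[(i)] We have $\Im N=a\Im\lambda$. If $\lambda\neq0$, then $\Im\zeta$ has the same sign as $\Im\lambda$.
\item[(ii)] Suppose $\lambda>0$. Near this point, $\Sigma$ is the graph of a holomorphic function of $\lambda$ that is real for real $\lambda$. At this point
\begin{equation}\label{eq-drift}
\lambda\frac{\mathrm d\zeta}{\mathrm d\lambda}\geq\frac12,\qquad N\leq\lambda^2,\qquad a\leq4\lambda+2|N|^{1/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=\|\nabla\varphi\|^2/\|x\varphi\|^2>0$. Multiplying \eqref{eq-ode} by $\overline\varphi$ and integrating over $\BB$ gives
\[
N=a\lambda-b,\qquad\zeta=a-b/\lambda.
\]
This proves (i).

Now let $\lambda>0$, so that $N$ and $\varphi$ are real. Differentiate \eqref{eq-ode} in the parameters, multiply by $\varphi$ and use Green's formula:
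\[
s_D\varphi'(1)\,\partial_\lambda\varphi(1)=\|\varphi\|^2,\qquad
s_D\varphi'(1)\,\partial_N\varphi(1)=-\|x\varphi\|^2.
\]
The implicit function theorem gives the graph, with $\mathrm dN/\mathrm d\lambda=a$. Hence $\lambda\,\mathrm d\zeta/\mathrm d\lambda=a-\zeta\geq1-\zeta$.

Multiplying \eqref{eq-ode} by $x\cdot\nabla\varphi+\frac D2\varphi$ gives the virial identity
\[
\|\nabla\varphi\|^2-N\|x\varphi\|^2=\tfrac12s_D\varphi'(1)^2 .
\]
So $b\geq N$, that is, $a-\zeta\geq\zeta$. Since $\max(\zeta,1-\zeta)\geq1/2$, the first inequality of \eqref{eq-drift} follows.

The other two follow from the uncertainty inequality
\begin{equation}\label{eq-uncertainty}
\|\varphi\|^2\leq2\|x\varphi\|\,\|\nabla\varphi\|,\qquad\varphi\in H_0^1(\BB).
\end{equation}
It reads $a^2\leq4b=4(a\lambda-N)$. This gives the bound on $a$, and also $N\leq a\lambda-a^2/4\leq\lambda^2$.
\end{proof}

By (i), $N$ is real exactly when $\lambda$ is. We then speak of a \emph{real point} of $\Sigma$.

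\begin{lemma}\label{th-basis}
For $\lambda>0$, the points of $\Sigma$ above $\lambda$ form a sequence $N_1>N_2>\dotsb$ with
\begin{equation}\label{eq-count}
cj^2\leq\lambda+(N_j)_- .
\end{equation}
The functions $\varphi_{\lambda,N_j}$ are an orthogonal basis of the radial functions in $L^2(\BB,|x|^2\diff x)$.
\end{lemma}

\begin{proof}
Consider the form $\|\nabla\varphi\|^2-\lambda\|\varphi\|^2$ on radial functions of $H_0^1(\BB)$. By \eqref{eq-uncertainty}, it is closed and bounded below in $L^2(\BB,|x|^2\diff x)$, and its domain embeds compactly. Its eigenvalues are the numbers $-N$ with $(\lambda,N)\in\Sigma$. They are simple, with eigenfunctions $\varphi_{\lambda,N}$.

On the span of the first $j$ eigenfunctions, $\|\nabla\varphi\|^2\leq(\lambda+(N_j)_-)\|\varphi\|^2$. The $j$th radial Dirichlet eigenvalue of $\BB$ is at least $cj^2$, so the min-max principle gives \eqref{eq-count}.
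\end{proof}

\subsection{The half-heat branches}
The next lemma compares $\Sigma$ with the spectrum of the harmonic oscillator. It is uniform in the level of the eigenvalue, and it allows $\arg n$ to approach $\pm\pi/2$. Both features will be needed.

\begin{lemma}\label{th-bands}
There is $C_0\geq2$ with the following property. Let $(\lambda,n^2)\in\Sigma$, set $\Lambda=|\lambda|+|n|$, and assume $\Re n\geq C_0\Lambda^{1/2}$. Then $\|\varphi\|\leq C\eu^{7\Lambda^{1/2}}$, and there is an integer $m$ such that $|\lambda-mn|\leq1$.
\end{lemma}

\begin{proof}
Write $\sigma=\Re n$. The hypothesis gives
\[
\sigma\geq C_0^2,\qquad |n|\leq\Lambda\leq\sigma^2,\qquad
\Lambda/\sigma\leq\min(\Lambda^{1/2},\sigma/C_0^2).
\]
The constants $C$ in this proof do not depend on $C_0$.

\step1{Decay of $\varphi$}
Let $\rho=\eu^{\sigma|x|^2/4}$. Multiply \eqref{eq-ode} by $\overline n\,\overline\varphi\rho^2$, integrate over $\BB$ and take real parts:
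\[
\sigma\int\bigl(|\nabla\varphi|^2+|n|^2|x|^2|\varphi|^2\bigr)\rho^2
\leq|n|\Lambda\int|\varphi|^2\rho^2+\sigma\int|n||x||\varphi||\nabla\varphi|\rho^2 .
\]
The last term is at most half of the left-hand side. Therefore
\[
\int|x|^2|\varphi|^2\rho^2\leq\frac{r_0^2}2\int|\varphi|^2\rho^2,\qquad\text{where } r_0^2=\frac{4\Lambda}{\sigma|n|}\leq1 .
\]
It follows that $\int_\BB|\varphi|^2\rho^2\leq2\int_{|x|<r_0}|\varphi|^2\rho^2$. For $|x|<r_0$, \eqref{eq-volterra} gives
\[
\log(|\varphi|\rho)\leq r_0\Lambda^{1/2}+|n|r_0^2+\sigma r_0^2/4\leq7\Lambda/\sigma .
\]
Hence $\|\rho\varphi\|\leq C\eu^{7\Lambda/\sigma}$, which proves the first claim.

Apply Green's formula to $\varphi$ and a radial cutoff supported in $|x|>1/2$ and equal to $1$ near $\partial\BB$. We obtain
\begin{equation}\label{eq-flux}
|\varphi'(1)|\leq C(1+|\lambda|+|n|^2)\|\varphi\|_{L^2(1/2<|x|<1)}\leq C\sigma^4\eu^{-\sigma/16+7\Lambda/\sigma}.
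\end{equation}

\step2{Quantization}
Consider the entire function $G(s)=\int_\BB\varphi\,\eu^{-s|x|^2/2}\diff x$. Testing \eqref{eq-ode} against the Gaussian gives
\[
2(s^2-n^2)G'(s)+(Ds-\lambda)G(s)=s_D\varphi'(1)\eu^{-s/2}.
\]
Define $\alpha$ by $\lambda=(4\alpha+D)n$, and let $\mu(s)=(s-n)^{-\alpha}(s+n)^{\alpha+D/2}$. Then
\begin{equation}\label{eq-muG}
(\mu G)'(s)=\frac{s_D\varphi'(1)\,\mu(s)\,\eu^{-s/2}}{2(s^2-n^2)}.
\end{equation}
We integrate along the path that comes from infinity on the ray $n+[\sigma,\infty)$, turns once counterclockwise on the circle $|s-n|=\sigma$, and leaves on the same ray. Along it, $\arg(s-n)$ goes from $0$ to $2\pi$.

At infinity on the ray, $G(s)\sim(2\pi/s)^{D/2}$ because $\varphi(0)=1$. So the left-hand side of \eqref{eq-muG} has integral $(2\pi)^{D/2}(\eu^{-2\pi\iu\alpha}-1)$.

On the path we have $\Re s\geq0$, $|s-n|\geq\sigma$ and
\[
1\leq\left|\frac{s+n}{s-n}\right|\leq1+\frac{2|n|}\sigma ,
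\]
and the argument of this quotient stays bounded by $3\pi$. Since $|\alpha|\leq C\Lambda/|n|$, it follows that $|\mu(s)|\leq|s+n|^{D/2}\eu^{C\Lambda/\sigma}$. With \eqref{eq-flux}, we get
\[
|\eu^{-2\pi\iu\alpha}-1|\leq C\sigma^C\eu^{-\sigma/16+C\sigma/C_0^2}.
\]
If $C_0$ is large, then $\alpha$ is within $\eu^{-\sigma/20}$ of an integer $k$. For $m=4k+D$ we find $|\lambda-mn|\leq4\sigma^2\eu^{-\sigma/20}\leq1$.
\end{proof}

\section{Backward uniqueness}\label{sec-uniq}
Theorem~\ref{th-main} will follow from the next proposition.

\begin{prop}\label{th-step}
Let $O'\Subset O$ be concentric open balls, and let $Y$ be a real homogeneous harmonic polynomial on $\R^d$. Let $v$ be a free solution in $B\times O$ of the form $Y(x)\widetilde v(t,|x|,y)$, with $v(T)=0$. Then there is $T'<T$ such that $v=0$ on $(T',T)\times B\times O'$.
\end{prop}

Until the end of its proof, constants may depend on $v$, $T$, $Y$, $O$ and $O'$.

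\subsection{A plurisubharmonic function}
Let $\ell$ be the degree of $Y$ and $D=d+2\ell$. For radial $\varphi$, the Laplacian of $Y\varphi$ in $\R^d$ is $Y$ times the Laplacian of $\varphi$ in $\R^D$. We normalize $Y$ so that $\|Y\varphi\|_{L^2(B)}=\|\varphi\|$. For $(\lambda,N)\in\C^2$, define
\[
V(\lambda)=\int_0^T\eu^{\lambda t}v(t)\diff t,\qquad
w_{\lambda,N}(y)=\int_B|x|^2V(\lambda)(x,y)\,Y(x)\varphi_{\lambda,N}(|x|)\diff x .
\]
The map $(\lambda,N)\mapsto w_{\lambda,N}$ is entire with values in $L^2(O)$. Hence
\begin{equation}\label{eq-Phi}
\Phi(\lambda,N)=\log\|w_{\lambda,N}\|_{L^2(O')}
\end{equation}
is plurisubharmonic, or identically $-\infty$.

For $\Re\lambda\geq0$ we have $\|w_{\lambda,N}\|_{L^2(O)}\leq C\eu^{T\Re\lambda}\|\varphi\|$. By \eqref{eq-volterra}, this gives the basic bound
\begin{equation}\label{eq-basic}
\Phi(\lambda,N)\leq T\Re\lambda+C(1+|\lambda|+|N|)^{1/2},\qquad\Re\lambda\geq0 .
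\end{equation}

If $(\lambda,N)\in\Sigma$, we may take $\psi=Y\varphi$ in \eqref{eq-weak}. Multiply by $\eu^{\lambda t}$, integrate in $t$ and use $v(T)=0$. We find that $w=w_{\lambda,N}$ solves
\begin{equation}\label{eq-helmholtz}
-\Delta_yw-Nw=g\quad\text{in }O,\qquad g=\int_Bv(0)\,Y\varphi\diff x,\qquad\|g\|_{L^2(O)}\leq C\|\varphi\|.
\end{equation}
There is no factor $\eu^{T\Re\lambda}$ in the bound on $g$. Lemma~\ref{th-interior} in the appendix therefore gives $\beta>0$ such that
\begin{equation}\label{eq-interior}
\Phi(\lambda,n^2)\leq C+\log\|\varphi\|+\bigl(T\Re\lambda-\beta|\Im n|\bigr)_+,\qquad(\lambda,n^2)\in\Sigma,\ \Re\lambda\geq0 .
\end{equation}
For $|\Im n|\leq1$, this is just the bound on $\|w\|_{L^2(O)}$.

\subsection{Improvement on the half-heat branches}
\begin{lemma}\label{th-gain-bands}
There is $A\geq2$ such that $\Phi(\lambda,N)\leq\frac T2\Re\lambda$ at every point of $\Sigma$ with
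\[
\Re\lambda\geq0,\qquad|\lambda|\geq A,\qquad\Re\zeta\geq A,\qquad|\Im\zeta|\leq1 .
\]
\end{lemma}

\begin{proof}
\step1{A bound on each branch}
For an integer $m\geq1$, let
\begin{gather*}
P_m=\{n\in\C:\ \Re n>2C_0(m|n|)^{1/2}\},\\
\Sigma_m=\{(\lambda,n):\ n\in P_m,\ |\lambda-mn|<2,\ (\lambda,n^2)\in\Sigma\}.
\end{gather*}
We view $\Sigma_m$ as an open subset of $\Sigma$. On its closure, $|n|\geq16$ and $|\lambda|+|n|\leq3m|n|$. So Lemma~\ref{th-bands} applies, and the integer it provides must be $m$. Thus $|\lambda-mn|\leq1$ on $\overline{\Sigma_m}$, and the boundary of $\Sigma_m$ lies above $\partial P_m$. Moreover, \eqref{eq-interior} and the bound on $\|\varphi\|$ give
\[
\Phi\leq C(m|n|)^{1/2}+\bigl(Tm\Re n-\beta|\Im n|\bigr)_+\quad\text{on }\overline{\Sigma_m},
\]
with $C$ independent of $m$.

On $\partial P_m$ we have $Tm\Re n=2C_0Tm^{3/2}|n|^{1/2}$. Also $\Re\sqrt n\geq(|n|/2)^{1/2}$ on $\overline{P_m}$. So there is $K$, independent of $m$, such that the subharmonic function $h=\Phi-Km^{3/2}\Re\sqrt n$ satisfies
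\[
h\leq0\ \text{ on }\partial\Sigma_m,\qquad h\leq\bigl(Tm\Re n-\beta|\Im n|\bigr)_+\ \text{ on }\Sigma_m .
\]
In particular $h\leq0$ where $|\arg n|\geq\theta_m$, with $\theta_m=\arctan(Tm/\beta)<\pi/2$.

Choose $1<p<\pi/(2\theta_m)$ and $\varepsilon>0$. On $\Sigma_m\cap\{|\arg n|<\theta_m\}$, the function $h-\varepsilon\Re n^p$ is nonpositive on the boundary and for large $|n|$. By the maximum principle it is nonpositive throughout. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{eq-branch}
\Phi\leq Km^{3/2}|n|^{1/2}\quad\text{on }\Sigma_m .
\end{equation}

\step2{Conclusion}
Take a point as in the statement, with $A$ large. Then $|\arg N|\leq2\pi/3$, so $n=\sqrt N$ satisfies $\Re n\geq|n|/2$. Also $|n|^2\geq A|\lambda|\geq A^2$, whence $|\lambda|+|n|\leq2|n|^2/A$.

Lemma~\ref{th-bands} gives an integer $m$ with $|\lambda-mn|\leq1$. Since $\Re\lambda\geq0$ and $|\lambda|\geq A$, we have $m\geq1$ and $\Re\lambda\geq|\lambda|/3$. Further, $m|n|\leq2|\lambda|\leq2|n|^2/A$, so $n\in P_m$. By \eqref{eq-branch},
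\[
\Phi\leq K\frac{(2|\lambda|)^{3/2}}{|n|}\leq\frac{2^{3/2}K}{\sqrt A}|\lambda| .
\]
This is at most $\frac T2\Re\lambda$ when $A$ is large.
\end{proof}

\subsection{Spreading the improvement}
The next lemma is the central step. Its barrier is not plurisubharmonic in $\C^2$. It is subharmonic on the relevant part of $\Sigma$ because of the first inequality in \eqref{eq-drift}.

\begin{lemma}\label{th-gain-middle}
There is $\delta>0$ such that $\Phi(\lambda,N)\leq(T-\delta)\lambda+C$ at every real point of $\Sigma$ with $\lambda>0$ and $N\geq-\lambda$.
\end{lemma}

\begin{proof}
Since $N\leq\lambda^2$, the bound \eqref{eq-basic} settles the case of bounded $\lambda$. For large $\lambda$, Lemma~\ref{th-gain-bands} settles the case $\zeta\geq A$. It remains to consider $-1\leq\zeta<A$ with $\lambda$ large.

\step1{The barrier}
We work on the part of $\Sigma$ where $\Re\lambda>0$ and $|\zeta-A-1|\geq1$. There we set
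\[
z=\frac1{A+1-\zeta},\qquad|z|\leq1 .
\]
By Lemma~\ref{th-real}, $\Im z$ has the sign of $\Im\lambda$. Fix constants
\[
\eta=\frac1{2(A+2)},\qquad M=\frac2{\eta^2},\qquad\kappa=\eu^{-M}\min\Bigl(\frac\eta2,\frac1{2M}\Bigr).
\]
For a number $\gamma\in(0,1)$ chosen in Step 2, define
\[
H=\Re\bigl[\lambda^\gamma(z-\eta)\bigr]-\kappa\,\sgn(\Im\lambda)\,\Im\bigl[\lambda^\gamma\eu^{-Mz}\bigr].
\]
This function is continuous and invariant under conjugation. It is harmonic away from the real points. At a real point it equals $\lambda^\gamma(z-\eta)$.

We claim that $H$ is subharmonic where $H>0$ and $|z|<1$. Near a real point of this set, $\lambda$ is a coordinate on $\Sigma$, and $z>\eta$ for real $\lambda$. By \eqref{eq-drift},
\[
\lambda\frac{\mathrm dz}{\mathrm d\lambda}=z^2\,\lambda\frac{\mathrm d\zeta}{\mathrm d\lambda}\geq\frac{\eta^2}2=\frac1M .
\]
So the holomorphic function $X(\lambda)=\lambda^\gamma\eu^{-Mz}$ is real and decreasing on the real axis. The Laplacian of $-\sgn(\Im\lambda)\Im X$ is the measure on the real axis with density $-2X'\geq0$. This proves the claim.

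\step2{Where the barrier is positive}
By symmetry, let $\lambda=|\lambda|\eu^{\iu\theta}$ with $0\leq\theta<\pi/2$. Then $\Im z\geq0$ and
\[
H=|\lambda|^\gamma\bigl(\cos(\gamma\theta)\Re F-\sin(\gamma\theta)\Im F\bigr),\qquad F=z-\eta+\iu\kappa\eu^{-Mz}.
\]
The choice of $\kappa$ gives $|F|\leq2$ and $\Re F\leq\Re z-\eta/2$. Next,
\[
\Im F=\Im z+\kappa\eu^{-M\Re z}\cos(M\Im z).
\]
This is at least $\kappa\eu^{-M}/2$ if $M\Im z\leq1$, and at least $1/(2M)$ otherwise. So $\Im F\geq c_1>0$, with $c_1$ independent of $\gamma$.

Hence $H>0$ forces $\Re F>0$ and $\tan(\gamma\theta)<2/c_1$. We fix $\gamma<1$ so close to $1$ that $\theta_0=\gamma^{-1}\arctan(2/c_1)<\pi/2$. Then
\begin{equation}\label{eq-positive}
H\leq2|\lambda|^\gamma,\qquad\text{and}\qquad H>0\ \Longrightarrow\ |\arg\lambda|\leq\theta_0,\ \ \Re z\geq\eta/2 .
\end{equation}

\step3{The maximum principle}
Let $(R,N_0)$ be a real point with $-1\leq N_0/R<A$ and $R$ large. Set
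\[
H_R=R^{1-\gamma}H-\frac\eta4(R+\Re\lambda),\qquad W=\{\Re\lambda>0,\ |z|<1,\ H_R>0\}\subset\Sigma .
\]
At $(R,N_0)$ we have $2\eta\leq z<1$. So this point lies in $W$, and $H_R\geq\eta R/2$ there.

By \eqref{eq-positive} and $\gamma<1$, there is $C_1$ independent of $R$ such that on $\overline W$
\[
|\arg\lambda|\leq\theta_0,\qquad R/C_1\leq|\lambda|\leq C_1R,\qquad|N|\leq C_1R,\qquad H_R\leq C_1\Re\lambda .
\]
Consider the function
\[
h=\Phi-T\Re\lambda+\frac T{2C_1}H_R ,
\]
which is subharmonic on $W$. At a point of $\partial W$, either $H_R=0$ or $|z|=1$. In the first case, \eqref{eq-basic} gives $h\leq C\sqrt R$. In the second case $|\zeta-A-1|=1$, so Lemma~\ref{th-gain-bands} applies for large $R$ and gives $h\leq0$. The maximum principle yields
\[
\Phi(R,N_0)\leq TR-\frac{T\eta}{4C_1}R+C\sqrt R .
\]
The lemma follows, with $\delta=\min\bigl(T/2,\ T\eta/(8C_1)\bigr)$.
\end{proof}

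A second barrier handles the remaining real points, uniformly as $N/\lambda\to-\infty$.

\begin{lemma}\label{th-gain-low}
At every real point of $\Sigma$ with $\lambda>0$ and $N<-\lambda$,
\[
\Phi(\lambda,N)\leq(T-\delta/6)\lambda+C(1+|N|)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $(\lambda_0,-R)$ be such a point. Let $E$ be the set of real points with $\lambda\geq0$ and $N\geq-\lambda$. On $\Sigma\cap\{\Re\lambda\geq0\}$ minus $E$, define
\[
Q=\sqrt R+\sqrt{-N}+\sqrt{-\lambda-N},\qquad H=\Re\frac{\sqrt R\,\lambda}Q-\frac16\Re\lambda .
\]
By Lemma~\ref{th-real}(i), both $-N$ and $-\lambda-N$ avoid $(-\infty,0]$ there. So $H$ is harmonic where $\Re\lambda>0$. It extends continuously to $E$, because the limits of $Q$ from the two sides are conjugate.

For $\Im\lambda\geq0$, the three terms of $Q$ lie in the closed fourth quadrant. Consequently
\[
|Q|\geq\sqrt R,\qquad|Q|\geq c(|\lambda|+|N|)^{1/2},\qquad\Im\lambda\,\Im(1/Q)\geq0 .
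\]
The same holds for $\Im\lambda\leq0$ by symmetry. The last inequality gives
\[
H\leq\Bigl(\frac{\sqrt R}{|Q|}-\frac16\Bigr)\Re\lambda .
\]
So $H\leq\Re\lambda$ everywhere. On $W=\{H>0\}\setminus E$ we also have $\Re\lambda>0$ and $|\lambda|+|N|\leq CR$. At $(\lambda_0,-R)$, the number $Q$ is positive and at most $3\sqrt R$, so $H\geq\lambda_0/6$.

Apply the maximum principle on $W$ to $h=\Phi-T\Re\lambda+\delta H$. At a point of $\partial W$ where $H=0$, \eqref{eq-basic} gives $h\leq C(1+R)^{1/2}$. The other points of $\partial W$ lie in $E$ and have $\lambda>0$. There Lemma~\ref{th-gain-middle} gives $h\leq C$. Hence $h(\lambda_0,-R)\leq C(1+R)^{1/2}$, which implies the claim.
\end{proof}

\subsection{End of the proof}
\begin{proof}[Proof of Proposition~\ref{th-step}]
Let $\lambda$ be real and large. With the notation of Lemma~\ref{th-basis}, write $\varphi_j=\varphi_{\lambda,N_j}$ and $w_j=w_{\lambda,N_j}$. Parseval's identity gives
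\begin{equation}\label{eq-parseval}
\|xV(\lambda)\|_{L^2(B\times O')}^2=\sum_j\frac{\|w_j\|_{L^2(O')}^2}{\|x\varphi_j\|^2},
\end{equation}
and the same holds with $O$ in place of $O'$. We split the sum according to a parameter $\varepsilon\in(0,1)$.

\step1{The terms with $N_j\geq-\varepsilon^2\lambda^2$}
By \eqref{eq-count}, there are at most $C\lambda$ such terms. For them $|N_j|\leq\lambda^2$, so \eqref{eq-volterra} gives $\varphi_j\geq1/2$ for $|x|\leq c\lambda^{-1/2}$. Thus $\|x\varphi_j\|\geq c\lambda^{-C}$. Lemmas~\ref{th-gain-middle} and~\ref{th-gain-low} give
\[
\|w_j\|_{L^2(O')}\leq C\eu^{(T-\delta/6+C\varepsilon)\lambda}.
\]
We fix $\varepsilon$ such that $C\varepsilon\leq\delta/12$. These terms then contribute at most $C\lambda^C\eu^{2(T-\delta/12)\lambda}$.

\step2{The terms with $N_j<-\varepsilon^2\lambda^2$}
Here \eqref{eq-helmholtz} and Lemma~\ref{th-interior} give
\[
\|w_j\|_{L^2(O')}\leq C\eu^{-\beta\varepsilon\lambda}\|w_j\|_{L^2(O)}+C\frac{\|\varphi_j\|}{|N_j|}.
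\]
By \eqref{eq-drift}, $\|\varphi_j\|^2/\|x\varphi_j\|^2\leq C|N_j|^{1/2}$, and by \eqref{eq-count}, $|N_j|\geq cj^2$. So these terms contribute at most
\[
C\eu^{-2\beta\varepsilon\lambda}\|xV(\lambda)\|^2_{L^2(B\times O)}+C\sum_jj^{-3}\leq C\eu^{2(T-\beta\varepsilon)\lambda}+C .
\]

\step3{Conclusion}
We have found $T'\in(0,T)$ such that $\|xV(\lambda)\|_{L^2(B\times O')}\leq C\eu^{T'\lambda}$ for all $\lambda\geq0$. Consider
\[
\lambda\mapsto\int_{T'}^T\eu^{\lambda(t-T')}\,|x|\,v(t)\diff t\ \in L^2(B\times O').
\]
This function is entire of exponential type. It is bounded on the half-plane $\Re\lambda\leq0$ and on the positive real axis. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants, it is bounded, hence constant. It tends to $0$ as $\lambda\to-\infty$, so it vanishes. Therefore $v=0$ on $(T',T)\times B\times O'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
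The projections on spherical harmonics in $x$ commute with $L$ and preserve the class of test functions in \eqref{eq-weak}. We may thus assume that $v=Y(x)\widetilde v(t,|x|,y)$. For $d=1$, this means that $v$ is even or odd in $x$.

Let $T_*\in[0,T]$ be the smallest time such that $v$ vanishes on $[T_*,T]\times B\times O$. Suppose that $T_*>0$. Apply Proposition~\ref{th-step} on $[0,T_*]$, with two concentric balls contained in $O$. We obtain $T'<T_*$ and a ball $O'$ such that $v=0$ on $(T',T_*)\times B\times O'$. By Lemma~\ref{th-holmgren}, $v=0$ on $(T',T_*)\times B\times O$. This contradicts the choice of $T_*$, so $T_*=0$.
\end{proof}

\section{The null-controllable states}\label{sec-control}
\begin{proof}[Proof of Theorem~\ref{th-necessary}]
The restriction of $f$ to a free tube is a free solution that vanishes at time $T$. By Theorem~\ref{th-main}, it vanishes identically. By Lemma~\ref{th-holmgren}, $f$ vanishes for $0<t<T$ on the component of $\Omega\setminus\overline\omega$ that contains the tube. Finally, $f$ is continuous in time with values in $L^2(\Omega)$.
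\end{proof}

\begin{proof}[Proof of Corollary~\ref{th-closure}]
Let $u$ steer $f_0$ to zero in time $T_0$, and extend $u$ and the solution $f$ by zero for $t>T_0$. By Theorem~\ref{th-necessary} and \eqref{hyp}, $f(t)$ vanishes almost everywhere outside $\omega$ for every $t$. This gives the first item.

For any $T>0$, the function $(1-t/T)f$ goes from $f_0$ to $0$ on $[0,T]$. It solves \eqref{eq-control} with the control $(1-t/T)u-f/T$, which vanishes outside $\omega$. The norm of this control is at most $\|u\|_{L^2}+T^{-1/2}\sup_t\|f(t)\|_{L^2}$. This gives the independence of time and the third item.

Now let $f_0$ have compact support in $\omega$. Choose $\chi\in C_c^\infty(\omega)$ equal to $1$ on that support, and set $g=\eu^{-tL}f_0$. By the energy identity, $\nabla_xg$ and $|x|\nabla_yg$ belong to $L^2((0,T)\times\Omega)$. So $(1-t/T)\chi g$ solves \eqref{eq-control} with the control
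\[
(1-t/T)[L,\chi]g-\chi g/T\ \in L^2((0,T)\times\omega).
\]
This gives the second item. The first two items identify the closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-exact}]
Hypothesis \eqref{hyp} holds, so we may take $T=1$. Set $g=\eu^{-tL}f_0$.

\step1{Necessary condition}
Let $f$ be a controlled solution with $f(1)=0$. By Theorem~\ref{th-necessary}, $f=0$ on $[0,1]\times S$. The difference $f-g$ has zero initial value and an $L^2$ source, so $L(f-g)\in L^2((0,1)\times\Omega)$.

Let $n\in\mathbb Z$ and $L_n=-\Delta_x+n^2|x|^2$. For $\psi\in H^2\cap H_0^1(B)$, integration by parts gives, with norms in $L^2(B)$,
\[
\|L_n\psi\|^2\geq\|n^2|x|^2\psi\|^2-2dn^2\|\psi\|^2,\qquad\|L_n\psi\|\geq d|n|\,\|\psi\| .
\]
Hence $\|n^2|x|^2\psi\|\leq C\|L_n\psi\|$. Summing over the Fourier modes, we get $|x|^2\partial_y^2(f-g)\in L^2((0,1)\times\Omega)$. On $S$, this function is $-|x|^2\partial_y^2g$.

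\step2{Sufficient condition}
We extend $g|_S$ to a function $\widetilde g$ on $\Omega$ by reflection. Near an endpoint of $J$, choose the coordinate so that $S$ is $\{y<0\}$. For $y>0$, set
\[
\widetilde g(t,x,y)=\chi(y)\bigl(3g(t,x,-y)-2g(t,x,-2y)\bigr),
\]
where $\chi$ is a cutoff with small support, equal to $1$ near $0$. Set $\widetilde g=0$ on the rest of $\omega$.

Both $\widetilde g$ and $\partial_y\widetilde g$ match across $y=0$, so $\widetilde g(t)$ is in the domain of $L$ for $t>0$. Also $\widetilde g\in C([0,1];L^2(\Omega))$, and $\widetilde g(0)=0$ because $f_0=0$ on $S$.

We have $(\partial_t-\Delta_x)g=|x|^2\partial_y^2g$. Therefore $(\partial_t+L)\widetilde g$ vanishes on $S$. On $\omega$ it is a combination, with bounded coefficients, of reflections of the restrictions to $S$ of $|x|^2\partial_y^2g$, $|x|^2\partial_yg$ and $g$. The first is square integrable by hypothesis, and the other two by the energy identity.

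The function $f=(1-t)(g-\widetilde g)$ vanishes on $S$ and goes from $f_0$ to $0$. It solves \eqref{eq-control} with a control in $L^2((0,1)\times\omega)$.
\end{proof}

\appendix
\section{Two standard facts}
\begin{lemma}\label{th-interior}
Let $O'\Subset O$ be concentric balls. There are $\beta,C>0$ such that, if $w,g\in L^2(O)$ satisfy $-\Delta w-n^2w=g$ with $|\Im n|\geq1$, then
\[
\|w\|_{L^2(O')}\leq C\eu^{-\beta|\Im n|}\|w\|_{L^2(O)}+\frac C{|n|\,|\Im n|}\|g\|_{L^2(O)} .
\]
\end{lemma}

\begin{proof}
After shrinking $O$, we may assume that $w\in H^2(O)$. Choose $k=\pm\iu n$ with $\sigma=\Re k=|\Im n|$, so that $-\Delta w+k^2w=g$. Let $2\beta=\dist(O',\partial O)$ and
\[
\rho(y)=\exp\Bigl(\frac\sigma2\min\bigl(\dist(y,\partial O),2\beta\bigr)\Bigr)-1 .
\]
Then $\rho=0$ on $\partial O$, and $|\nabla\rho|^2\leq\frac{\sigma^2}2(\rho^2+1)$. Multiply the equation by $\overline k\,\overline w\rho^2$, integrate and take real parts. With norms in $L^2(O)$,
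\[
\sigma\|\rho\nabla w\|^2+\sigma|k|^2\|\rho w\|^2\leq2|k|\,\|\rho\nabla w\|\,\|w\nabla\rho\|+|k|\,\|\rho g\|\,\|\rho w\| .
\]
The first term on the right is at most $\sigma\|\rho\nabla w\|^2+\frac12\sigma|k|^2(\|\rho w\|^2+\|w\|^2)$. Hence
\[
\|\rho w\|\leq\|w\|+\frac2{\sigma|k|}\|\rho g\| .
\]
To conclude, note that $\rho$ equals its maximum $\eu^{\beta\sigma}-1$ on $O'$.
\end{proof}

\begin{lemma}\label{th-holmgren}
Let $U$ be a connected open subset of $B\times\R^{d'}$ or of $\Omega$, and let $I$ be an open interval. Let $v\in L^2_{\mathrm{loc}}(I\times U)$ solve $(\partial_t+L)v=0$. If $v$ vanishes on $I\times U_0$ for some non-empty open set $U_0\subset U$, then $v=0$.
\end{lemma}

\begin{proof}
For $x\neq0$, the equation is parabolic with analytic coefficients. Its solutions there are smooth, and analytic in $(x,y)$ for each $t$~\cite{Eidelman69}. So vanishing spreads to any component of $U\setminus\{x=0\}$ that meets $U_0$. If $d\geq2$, there is only one component. If $d=1$, the hypersurface $\{x=0\}$ is non-characteristic. Holmgren's theorem~\cite[Theorem 8.6.5]{Hormander} then carries the vanishing from each component to the adjacent ones.
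\end{proof}

\end{document}
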